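\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\G}{\mathbb G}
\newcommand{\E}{\mathbb E}
\newcommand{\Pb}{\mathbb P}
\newcommand{\F}{\mathcal F}
\newcommand{\Gc}{\mathcal G}
\newcommand{\K}{\mathcal K}
\newcommand{\s}{\mathfrak s}
\newcommand{\one}{\mathbf 1}
\newcommand{\ii}{\mathbf i}
\DeclareMathOperator{\LIM}{LIM}

\begin{document}

\title[Universality for zero energy functionals]{Additive functionals of non-Markovian walks:\\ universality of the zero energy transition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Zero energy functionals of a fractional Brownian motion converge to the derivative of its local time when $H<1/3$, and have mixed Gaussian limits when $H\ge 1/3$. We prove that this transition is universal. It holds, together with its analogues at $H=1/(2\beta+1)$ for all real $\beta>0$, for every stationary ergodic walk that has an ergodic self-similar limit and satisfies a two-point bound on its conditional characteristic function. No Gaussian, linear or Markov structure is assumed, and no moments are needed. The convergence is functional and includes the critical case. We verify the hypotheses for fractional linear processes with arbitrary innovations in a stable domain of attraction, for polynomials of long memory Gaussian noise, and for the current of the symmetric exclusion process. The first application completes the theory of Jeganathan (2004, 2008), whose zero energy theorem requires $H>1/3$. The proof reduces the mixed Gaussian limit to the computation of one conditional variance.
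\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview}
Let $S_k=X_1+\dots+X_k$ be the partial sums of a stationary sequence. Suppose that $S_{\lfloor nt\rfloor}/d_n$ converges to a self-similar process $Y$ of index $H\in(0,1)$. This paper is about the additive functionals
\begin{equation}\label{e:G}
G^{(n)}_t:=\sum_{k=1}^{\lfloor nt\rfloor}f(S_k-\lambda_n),\qquad \lambda_n/d_n\to\lambda\in\R .
\end{equation}
To first order, one expects $G^{(n)}$ to behave like $(n/d_n)\int f$ times the local time of $Y$. This says little when $f$ has \emph{zero energy}, that is, when $\int f=0$.

For fractional Brownian motion (fBm), Jaramillo, Nourdin and Peccati \cite{JNP} discovered that the zero energy limit changes its nature below $H=1/3$, where it is given by the derivative of the local time. We show that this phenomenon does not depend on the Gaussian structure. Under general hypotheses, the limit of \eqref{e:G} is determined by comparing $H$ with the order of vanishing of $\hat f$ at the origin.

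\subsection{Statistical motivations and the Markov case}
Sums such as \eqref{e:G} govern nonlinear and kernel regression on a nonstationary covariate, and zero energy kernels appear in the bias and the fluctuations of the estimators \cite{PP,WP}. The covariates in these problems are usually dependent, non-Gaussian time series, so one needs invariance principles.

For random walks and Markov chains, the zero energy limit is a Brownian motion run at the local time. This goes back to Dobrushin \cite{Dob} and Kesten \cite{Kes}. See \cite{Jac} for discretely observed diffusions, \cite{FG} for fractional derivatives of stable local times, and \cite{PT} for hyperbolic dynamical systems. Renewal arguments and transfer operators, on which much of this theory relies, are not available under fractional dependence.

\subsection{Local times}
A \emph{symbol of degree} $\beta\ge0$ is a function $\s:\R\to\mathbb C$ such that $\s(a\xi)=a^\beta\s(\xi)$ for $a>0$ and $\s(-\xi)=\overline{\s(\xi)}$. We set
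\begin{equation}\label{e:L}
L^{\s}_t(\lambda):=\lim_{A\to\infty}\frac1{2\pi}\int_{-A}^{A}\s(\xi)\int_0^te^{\ii\xi(Y_u-\lambda)}\,du\,d\xi
\end{equation}
whenever the limit exists in $L^2$. The symbol $\s=1$ gives the local time $L_t(\lambda)$. The symbol $(-\ii\xi)^\ell$ gives its derivative $\partial_\lambda^\ell L_t(\lambda)$, which is $(-1)^\ell L_t^{(\ell)}(\lambda)$ in the notation of \cite{JNP}. Symbols of non-integer degree give fractional derivatives.

\subsection{The fractional case}
Jeganathan \cite{J1} proved the first order theorem for linear processes attracted to a linear fractional stable motion; a uniform version is due to Duffy \cite{Duf}. In \cite{J2}, Jeganathan obtained a mixed Gaussian limit for zero energy kernels, in the sense of finite-dimensional distributions. That result requires $1/3<H<1$ and some regularity of the law of the innovations.

The later progress on the range $H\le1/3$ concerns Gaussian processes. The derivative regime was found in \cite{JNP}. For continuous time functionals of fBm, Jaramillo, Nourdin, Nualart and Peccati \cite{JNNP} treated all values of $H$, including $1/3$, after earlier work in \cite{HNX}. Hong, Liu and Xu \cite{HLX} extended these results to other self-similar Gaussian processes and to the threshold $1/5$, and asked about kernels of fractional order. The proofs use the Clark--Ocone formula or the computation of Gaussian moments of all orders.

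Among nonlinear models, P\`ene \cite{Pen} treated random walks in random scenery, for which $H=3/4$. To our knowledge, no zero energy limit was known for a non-Gaussian walk with $H\le1/3$. We also know of no limit theorem for \eqref{e:G}, even at first order, in the models (N) with rank at least two and (E) below.

\subsection{A representative statement}
Consider the following three families of walks.

\begin{itemize}
\item[(L)] \emph{Linear processes.} Here $X_k=\sum_{j\ge0}c_j\epsilon_{k-j}$. The $\epsilon_j$ are i.i.d., and $b_n^{-1}(\epsilon_1+\dots+\epsilon_n)$ converges to a nondegenerate strictly $\alpha$-stable law, $\alpha\in(0,2]$. Their law is otherwise arbitrary and may be discrete. The sequence $c_j$ is eventually positive and regularly varying of index $H-1-1/\alpha$, where $H\in(0,1)$ and $H\ne1/\alpha$. If $H<1/\alpha$ we require $\sum_jc_j=0$. Then $d_n\sim b_n|c_0+\dots+c_n|$, and $Y$ is a linear fractional stable motion.

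\item[(N)] \emph{Nonlinear functions of Gaussian noise.} Here $X_k=U(B_k-B_{k-1})$, where $B$ is a fBm of index $H_0$ and $U$ is a centred polynomial of Hermite rank $q$. We assume that $q(1-H_0)<1/2$, or that $U(x)=x$. Then $H=1-q(1-H_0)$, $d_n=n^H$, and $Y$ is a Hermite process of order $q$.

\item[(E)] \emph{Exclusion.} Consider the exclusion process on $\Z$ in equilibrium at density $\varrho\in(0,1)$. Its jump law is symmetric, irreducible, and in the domain of attraction of a stable law of index $\alpha\in(1,2]$, with norming $b_n$. Let $S_k$ be the net number of particles that cross the point $1/2$ during $[0,k]$. Then $H=1/(2\alpha)$, $d_n\sim b_n^{1/2}$, and $Y$ is a multiple of a fBm.
\end{itemize}

Throughout, $W$ is a standard Brownian motion independent of $Y$. The arrow $\Rightarrow$ denotes convergence in law in $D[0,\infty)$, jointly with the finite-dimensional distributions of $S_{\lfloor n\cdot\rfloor}/d_n$.

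\begin{thm}[Special case of Theorems \ref{t:der}, \ref{t:clt} and \ref{t:models}]\label{t:rep}
Let $S$ be of type {\rm(L)}, {\rm(N)} or {\rm(E)}. Let $f$ be a Schwartz function; in case {\rm(E)}, let $f$ be finitely supported on $\Z$, take $\lambda_n\in\Z$, and read integrals in $x$ as sums. Assume that $\int f=0$, and put $\mu=\int xf(x)dx$ and $v_n=\sum_{j=1}^nd_j^{-3}$.
\begin{itemize}
\item[\rm(1)] If $H<1/3$, then $n^{-1}d_n^2\,G^{(n)}\Rightarrow\mu\,\partial_\lambda L(\lambda)$.
\item[\rm(2)] If $v_\infty<\infty$, in particular if $H>1/3$, then $(d_n/n)^{1/2}G^{(n)}\Rightarrow\sigma_fW_{L(\lambda)}$, where
\[
\sigma_f^2=\sum_{j\in\Z}\int\E[f(x)f(x+S_{|j|})]\,dx .
\]
\item[\rm(3)] If $H=1/3$ and $v_\infty=\infty$, then $(d_n/(nv_n))^{1/2}G^{(n)}\Rightarrow\sigma W_{L(\lambda)}$. Here $\sigma^2=-2\mu^2p''(0)$, and $p$ is the density of $Y_1$.
\end{itemize}
\end{thm}

For instance, let $N_n(x)$ be the number of times $k\le n$ at which the current of the nearest neighbour exclusion process equals $x$. Then $n^{-1/2}(N_n(1)-N_n(0))$ converges in law to $\partial_\lambda L_1(0)$, for a multiple of a fBm of index $1/4$. With long jumps, the limit becomes mixed Gaussian at $\alpha=3/2$.

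\subsection{Some heuristic considerations}
Suppose that $\hat f$ vanishes to order $\beta$ at zero. A pair of times $k<k+j$ contributes two factors to $\E[(G_1^{(n)})^2]$. The first is the chance that the walk is near $\lambda_n$ at time $k$, which is at most of order $d_k^{-1}$. The second is a correlation of order $d_j^{-2\beta-1}$. If $H(2\beta+1)<1$, lags $j$ comparable with $n$ dominate, and $G^{(n)}$ should be a function of the macroscopic path. Otherwise short lags dominate, and $G^{(n)}$ should be Gaussian given that path.

The proof of the second assertion has three ingredients. We cut time into a large but \emph{fixed} number of blocks, so that the block sums are almost martingale differences and only their conditional variances have to be computed. We obtain all higher moments from these variances by a John--Nirenberg argument. Finally, we deduce the independence of $W$ and $Y$ from stationarity. Moving the origin of time changes the level that matters for $G^{(n)}$, but hardly changes a continuous function of the macroscopic path. Such a function therefore cannot depend much on what happens near this level. This last step replaces the usual appeal to an explicit driving noise.

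The Fourier computation of second moments follows \cite{JNP}. The moment argument is a version of those of Garsia \cite{Gar} and L\^e \cite{Le}. Testing a martingale against all bounded martingales, in order to obtain a stable limit, is the method of Jacod \cite{Jac2}.

\subsection{Further notation}
Let $\G$ be $\R$ or $\Z$, and let $\hat\G$ be $\R$ or $[-\pi,\pi]$ respectively. Integrals in space are over $\G$, for Lebesgue or counting measure. Integrals in frequency are over $\hat\G$. We write $\hat f(\xi)=\int e^{-\ii\xi x}f(x)dx$, and we take $\lambda_n\in\G$.

Let $\theta$ be an invertible ergodic transformation of $(\Omega,\F,\Pb)$, and let $\F_k=\theta^{-k}\F_0$ be an increasing family of $\sigma$-fields. We write $\E_k=\E[\,\cdot\,|\F_k]$. The variable $X_k=X_0\circ\theta^k$ is $\G$-valued and $\F_k$-measurable. The sequence $d_n$ is nondecreasing and regularly varying of index $H\in(0,1)$, with $d_0=1$. Put
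\[
Y^n_t=S_{\lfloor nt\rfloor}/d_n,\qquad
\Psi_{k,j}(\xi,\eta)=\E_0\big[e^{\ii\xi S_k+\ii\eta(S_{k+j}-S_k)}\big].
\]
We use the following hypotheses.
\begin{itemize}
\item[(A1)] The finite-dimensional distributions of $Y^n$ converge to those of a process $Y$ with ergodic increments. By this we mean that, for every $\omega\in\R$, the average $M^{-1}\int_0^Me^{\ii\omega(Y_{t+1}-Y_t)}dt$ tends in probability to $\E e^{\ii\omega Y_1}$ as $M\to\infty$.
\item[(A2)] For every $N$ there is $C$ such that, for all $k,j\ge0$ and $\xi,\eta\in\hat\G$,
\[
\E|\Psi_{k,j}(\xi,\eta)|\le \frac{C(1+|\xi|+|\eta|)^C}{(1+|\xi|d_k+|\eta|d_j)^{N}} .
\]
\end{itemize}
The limit $Y$ is self-similar with stationary increments. It is thus continuous in probability, and we use a measurable version. Hypothesis (A2) is a conditional, two-point form of local nondeterminism \cite{Ber,Nol}. For discontinuous kernels on $\R$ we add one more hypothesis.
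\begin{itemize}
\item[(A3)] For every $N$ there are $C$ and $n_0$ such that $\E|\Psi_{k,j}(\xi,\eta)|\le C(1+|\xi|d_k+|\eta|d_j)^{-N}$ for all $k,j\ge n_0$ and $\xi,\eta\in\R$.
\end{itemize}

Let $\K_\beta$ be the class of continuous integrable functions $f:\G\to\R$ such that $\hat f$ decreases faster than every power at infinity, and
\begin{equation}\label{e:symb}
\hat f(\xi)=\s(\xi)+o(|\xi|^\beta)\qquad(\xi\to0)
\end{equation}
for some symbol $\s$ of degree $\beta$. The decay condition is void if $\G=\Z$. Given $f\in\K_\beta$, set
\begin{gather*}
v_n=\sum_{j=1}^nd_j^{-2\beta-1},\qquad \rho_n=(nv_n/d_n)^{1/2},\\
\Gamma_j=\int\E[f(x)f(x+S_j)]dx=\frac1{2\pi}\int|\hat f(\eta)|^2\,\E e^{\ii\eta S_j}d\eta .
\end{gather*}

\subsection{Main results}

\begin{thm}[The derivative regime]\label{t:der}
Assume {\rm(A1)} and {\rm(A2)}. Let $f\in\K_\beta$, with $H(2\beta+1)<1$. Then the limit \eqref{e:L} exists and has a version continuous in $t$, and
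\[
n^{-1}d_n^{\beta+1}\,G^{(n)}\Rightarrow L^{\s}(\lambda).
\]
In particular, taking $\beta=0$, the local time $L(\lambda)$ exists.
\end{thm}

\begin{thm}[The Gaussian regime]\label{t:clt}
Assume {\rm(A1)} and {\rm(A2)}. Let $f\in\K_\beta$, with $H(2\beta+1)\ge1$.
\begin{itemize}
\item[\rm(i)] If $v_\infty<\infty$, then $\sigma_f^2=\Gamma_0+2\sum_{j\ge1}\Gamma_j$ converges absolutely, and
\[
(d_n/n)^{1/2}\,G^{(n)}\Rightarrow\sigma_f\,W_{L(\lambda)} .
\]
\item[\rm(ii)] If $v_\infty=\infty$, which forces $H(2\beta+1)=1$, then
\[
\rho_n^{-1}G^{(n)}\Rightarrow\sigma_{\s}\,W_{L(\lambda)},\qquad
\sigma_{\s}^2=\frac1\pi\int_\R|\s(\eta)|^2\,\E\cos(\eta Y_1)\,d\eta .
\]
\end{itemize}
\end{thm}

\begin{thm}[Discontinuous kernels]\label{t:rough}
If $\G=\R$ and {\rm(A3)} also holds, then Theorems \ref{t:der} and \ref{t:clt} hold for every bounded integrable Borel function $f$ that satisfies \eqref{e:symb}.
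\end{thm}

\begin{thm}[The three models]\label{t:models}
The walks {\rm(L)}, {\rm(N)} and {\rm(E)} satisfy {\rm(A1)} and {\rm(A2)}. Hypothesis {\rm(A3)} holds for {\rm(N)}. It holds for {\rm(L)} if $|\E e^{\ii u\epsilon_0}|=O(|u|^{-\gamma})$ for some $\gamma>0$.
\end{thm}

\begin{rem}[Vanishing moments]
Suppose that $\int|x|^\ell|f(x)|dx<\infty$ and that the moments of $f$ of order less than $\ell$ vanish. Then \eqref{e:symb} holds with $\beta=\ell$ and $\s(\xi)=(-\ii\xi)^\ell\int x^\ell f(x)dx/\ell!$. The transition is then at $H=1/(2\ell+1)$. Theorem \ref{t:rep} is the case $\ell=1$.
\end{rem}

\begin{rem}[High-frequency observations]
Suppose that $S_k=Y_k$ for a self-similar process $Y$ satisfying our hypotheses. By scaling, the theorems describe the statistics $\sum_{k\le nt}f(n^H(Y_{k/n}-\lambda))$. The convergence is then stable in Theorem \ref{t:clt}. By \eqref{e:macro} and tightness, it is locally uniform in probability in Theorem \ref{t:der}. For fBm, bounded kernels and the bandwidth $n^{-H}$, this gives the uniform convergence on $[0,T]$ for all $H<1/(2\ell+1)$ that is conjectured in \cite{JNP}.
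\end{rem}

\begin{rem}[Scope]
Unlike \cite{JNP}, we give no rates of convergence, and we do not treat other bandwidths. We also do not claim that the limiting variances are always positive. For $f\ne0$ and $\s\neq0$ they are positive when the characteristic functions of the $S_j$ are nonnegative, for example for symmetric stable innovations.
\end{rem}

\subsection{Plan}
Section \ref{s:prel} contains the moment estimates. Theorem \ref{t:der} is proved in Section \ref{s:der}, and Theorems \ref{t:clt} and \ref{t:rough} in Section \ref{s:clt}. The Appendix verifies the hypotheses for the three models.

\section{Preliminaries}\label{s:prel}

We assume (A1) and (A2), and we work on the time interval $[0,1]$; the proofs on $[0,T]$ are identical. The constants $c,C>0$ may change from line to line. We write $o_A(1)$ for a quantity whose upper limit as $n\to\infty$ tends to zero as $A\to\infty$. Karamata's theorem and Potter's bounds \cite{BGT} are used freely.

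\subsection{Functionals of the scaling limit}
Since the family $S_k/d_k$ is tight,
\begin{equation}\label{e:cont}
\lim_{\delta\to0}\limsup_{n\to\infty}\max_{k\le\delta n}\E\big[|S_k/d_n|\wedge1\big]=0 .
\end{equation}
By (A2), the characteristic function of $Y_1$ is rapidly decreasing. Thus $Y_1$ has a smooth bounded density, and
\begin{equation}\label{e:dens}
\Pb(|Y_t|\le\delta)\le C\delta t^{-H}.
\end{equation}

A \emph{cylinder function} is a bounded Lipschitz function of finitely many values of a path. We write $\Phi_n\rightsquigarrow\Phi$ if, for each $\delta>0$, there is a cylinder function $F$ with
\[
\limsup_n\E\big[|\Phi_n-F(Y^n)|\wedge1\big]+\E\big[|\Phi-F(Y)|\wedge1\big]\le\delta .
\]
This relation implies convergence in law, jointly with $Y^n$. It is preserved by continuous functions of finitely many variables. Approximating by Riemann sums and using \eqref{e:cont}, we get for every bounded Lipschitz $h$
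\begin{equation}\label{e:riem}
\frac1n\sum_{k\le nt}h\Big(\frac{S_k-\lambda_n}{d_n}\Big)\rightsquigarrow\int_0^th(Y_u-\lambda)\,du .
\end{equation}

\subsection{Fourier representation of second moments}
Fix $f\in\K_\beta$, so that $|\hat f(\xi)|\le C_M|\xi|^\beta(1+|\xi|)^{-M}$ on $\hat\G$ for every $M$. Let $x$ be any $\F_0$-measurable $\G$-valued variable, and put
\[
T_m(x)=\sum_{k=1}^mf(S_k+x).
\]
\emph{All estimates below are uniform in $x$.} By stationarity, they therefore apply to sums of $f(S_k-\lambda_n)$ over any interval $(a,a+m]$, with $\E_a$ in place of $\E_0$.

Let $w_0=1$ and $w_j=2$ for $j\ge1$. Fourier inversion gives
\begin{equation}\label{e:four}
\E_0[T_m(x)^2]=\sum_{k=1}^m\sum_{j=0}^{m-k}\frac{w_j}{4\pi^2}\iint\hat f(\xi-\eta)\hat f(\eta)e^{\ii\xi x}\Psi_{k,j}(\xi,\eta)\,d\xi\,d\eta .
\end{equation}
Since $|\Psi_{k,j}|\le1$, we have $\|\Psi_{k,j}\|_p\le\|\Psi_{k,j}\|_1^{1/p}$. Hence (A2) holds in every $L^p$. Its polynomial prefactor is absorbed by the decay of $\hat f$, so for all $p$ and $N$
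\[
\|\hat f(\xi-\eta)\hat f(\eta)\Psi_{k,j}(\xi,\eta)\|_p\le\frac{C(|\xi|^\beta+|\eta|^\beta)|\eta|^\beta}{(1+|\xi|d_k)^N(1+|\eta|d_j)^N}.
\]
Integrating, we obtain for all $a,b\ge0$
\begin{equation}\label{e:two}
\iint_{|\xi|\ge a,\ |\eta|\ge b}\|\hat f(\xi-\eta)\hat f(\eta)\Psi_{k,j}\|_p\,d\xi\,d\eta
\le C\,\frac{d_k^{-1}d_j^{-2\beta-1}+d_k^{-\beta-1}d_j^{-\beta-1}}{(1+ad_k)(1+bd_j)} .
\end{equation}
In the same way,
\begin{equation}\label{e:one}
\int_{|\xi|\ge a}|\hat f(\xi)|\,\|\E_0e^{\ii\xi S_k}\|_1\,d\xi\le\frac{Cd_k^{-\beta-1}}{1+ad_k},
\end{equation}
and \eqref{e:one} also holds with $|\hat f|^2$ and $2\beta$ in place of $|\hat f|$ and $\beta$. In particular, $|\Gamma_j|\le Cd_j^{-2\beta-1}$.

Put $u_n=\sum_{k=1}^nd_k^{-1}$ and $z_n=\sum_{k=1}^nd_k^{-\beta-1}$. Then $u_n\asymp n/d_n$, and $z_n^2\le u_nv_n$ by the Cauchy--Schwarz inequality. So \eqref{e:four} and \eqref{e:two} yield
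\begin{equation}\label{e:bmo}
\big\|\E_0[T_m(x)^2]\big\|_p\le C_p\,\rho_m^2\qquad(1\le p<\infty).
\end{equation}
The sequence $\rho_n$ is regularly varying of index at least $(1-H)/2$. With $\kappa=(1-H)/4$ we thus have
\begin{equation}\label{e:potter}
\rho_m\le C(m/n)^\kappa\rho_n\qquad(m\le n).
\end{equation}
We also record that, whenever $H(b+1)<1$,
\begin{equation}\label{e:tail}
\frac{d_n^{b+1}}n\sum_{k=0}^n\frac{d_k^{-b-1}}{1+Ad_k/d_n}\longrightarrow\int_0^1\frac{s^{-H(b+1)}}{1+As^H}\,ds ,
\end{equation}
so that the left side is $o_A(1)$.

\subsection{Higher moments and tightness}

\begin{lem}\label{l:mom}
For every $p<\infty$ we have $\|\max_{k\le m}|T_k(x)|\|_p\le C_p\rho_m$.
\end{lem}

\begin{proof}
We may assume that $m=2^l$ and $p>1/\kappa$. Write $T_k=T_k(x)$, $T^*=\max_{k\le m}|T_k|$, and
\[
\Lambda=\sum_{i=0}^l\ \max_{0\le a<m,\ 2^i\mid a}\ \big(\E_a[(T_{a+2^i}-T_a)^2]\big)^{1/2}.
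\]
By \eqref{e:bmo} and \eqref{e:potter},
\begin{equation}\label{e:Lam}
\|\Lambda\|_p\le C\sum_{i\le l}2^{(l-i)/p}\rho_{2^i}\le C\rho_m .
\end{equation}
The interval $(k,m]$ is a disjoint union of dyadic intervals of distinct lengths. Hence $\E_k|T_m-T_k|\le\E_k\Lambda$ for every $k$.

Let $\tau_y$ be the first $k$ with $|T_k|>y$. On the event $\{T^*>2y\}$,
\[
y\le\|f\|_\infty+|T_m-T_{\tau_y}|+|T_m-T_{\tau_{2y}}| .
\]
Conditioning at these two stopping times gives
\[
y\,\Pb(T^*>2y)\le\E\big[(\|f\|_\infty+2\Lambda)\one_{\{T^*>y\}}\big].
\]
Multiply by $y^{p-2}$, integrate over $y>0$, and apply H\"older's inequality. Since $T^*$ is bounded, we get $\|T^*\|_p\le C_p(\|f\|_\infty+\|\Lambda\|_p)$.
\end{proof}

Cover $[0,1]$ by intervals of length $\delta$. By Lemma \ref{l:mom} and \eqref{e:potter}, the probability that $\rho_n^{-1}G^{(n)}$ oscillates by more than $y$ on one of them is at most $Cy^{-p}\delta^{p\kappa-1}$ for large $n$. Taking $p>1/\kappa$, we see that \emph{$\rho_n^{-1}G^{(n)}$ is tight and its limit points are continuous}. It remains to identify the finite-dimensional distributions.

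\section{Proof of Theorem \ref{t:der}}\label{s:der}

In this regime $\rho_n\asymp n/d_n^{\beta+1}$. Fix $t$ and $A$, and write $n^{-1}d_n^{\beta+1}G^{(n)}_t=R^{A}_n+\tilde R^A_n$, where
\[
R_n^A=\frac1{2\pi}\int_{-A}^Ad_n^\beta\hat f(\zeta/d_n)\,\frac1n\sum_{k\le nt}e^{\ii\zeta(S_k-\lambda_n)/d_n}\,d\zeta .
\]
By \eqref{e:symb}, we may replace $d_n^\beta\hat f(\zeta/d_n)$ by $\s(\zeta)$ with a deterministic error tending to zero. The function $y\mapsto\int_{-A}^A\s(\zeta)e^{\ii\zeta y}d\zeta$ is bounded and Lipschitz. So \eqref{e:riem} gives $R_n^A\rightsquigarrow R^A$, where $R^A$ is the truncated integral in \eqref{e:L}.

The remainder $\tilde R_n^A$ is the normalised functional of the kernel with Fourier transform $\hat f(\xi)\one_{\{|\xi|>A/d_n\}}$. Formula \eqref{e:four} applies to this kernel. By \eqref{e:two} with $a=0$ and $b=A/d_n$,
\[
\E[(\tilde R_n^A)^2]\le C\,\frac{d_n^{2\beta+2}}{n^2}\sum_{j=0}^n\frac{u_nd_j^{-2\beta-1}+z_nd_j^{-\beta-1}}{1+Ad_j/d_n}.
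\]
Here $z_n\asymp n/d_n^{\beta+1}$. By \eqref{e:tail} with $b=2\beta$ and $b=\beta$, the right side is $o_A(1)$.

Fatou's lemma for convergence in law now gives
\[
\|R^A-R^{A'}\|_2\le\limsup_n\|\tilde R^A_n-\tilde R^{A'}_n\|_2 .
\]
Thus $(R^A)$ is Cauchy in $L^2$, and \eqref{e:L} exists. Moreover,
\begin{equation}\label{e:macro}
n^{-1}d_n^{\beta+1}G^{(n)}_t\rightsquigarrow L^{\s}_t(\lambda).
\end{equation}
Together with the tightness already proved, this yields the continuous version and the theorem. \qed

\section{Proof of Theorems \ref{t:clt} and \ref{t:rough}}\label{s:clt}

In Sections \ref{s:var}--\ref{s:end} we assume that $H(2\beta+1)\ge1$, so that $v_n$ is slowly varying. By the Cauchy--Schwarz inequality,
\[
z_n\le(u_{\lfloor\delta n\rfloor}v_n)^{1/2}+\big(u_n(v_n-v_{\lfloor\delta n\rfloor})\big)^{1/2}\qquad(0<\delta<1).
\]
Letting $n\to\infty$ and then $\delta\to0$, we find
\begin{equation}\label{e:z}
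z_n=o(\rho_n).
\end{equation}
Dominated convergence shows that $d_j^{2\beta+1}\Gamma_j\to\sigma_{\s}^2/2$. Therefore
\begin{equation}\label{e:sig}
\sigma^2:=\lim_{n\to\infty}\frac1{v_n}\sum_{j=0}^nw_j\Gamma_j
\end{equation}
exists. It equals $\sigma_f^2/v_\infty$ in case (i) and $\sigma_{\s}^2$ in case (ii). In both cases we must prove that $\rho_n^{-1}G^{(n)}\Rightarrow\sigma W_{L(\lambda)}$.

Let $g$ be the standard Gaussian density if $\G=\R$, and let $g=\one_{\{0\}}$ if $\G=\Z$. Then $g\ge0$ and $g\in\K_0$, with symbol $1$. Fix an integer $K$, and put $m=\lfloor n/K\rfloor$ and $\Gc_r=\F_{rm}$. For $1\le r\le K$ define
\[
D_r=\frac1{\rho_n}\sum_{(r-1)m<k\le rm}f(S_k-\lambda_n),\qquad
I_r=\frac{d_n}n\sum_{(r-1)m<k\le rm}g(S_k-\lambda_n).
\]
We abbreviate $\limsup_{K\to\infty}\limsup_{n\to\infty}$ to $\LIM$.

\subsection{The conditional variance}\label{s:var}

\begin{lem}\label{l:var}
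For fixed $K$ and $r$, as $n\to\infty$,
\[
\E[D_r|\Gc_{r-1}]\to0\quad\text{and}\quad\E[D_r^2|\Gc_{r-1}]-\sigma^2\E[I_r|\Gc_{r-1}]\to0\quad\text{in }L^1 .
\]
\end{lem}

\begin{proof}
By stationarity, it is enough to consider $D=T_m(x)/\rho_n$ and $I=\frac{d_n}n\sum_{k\le m}g(S_k+x)$, uniformly in the $\F_0$-measurable variable $x$. By \eqref{e:one}, $\|\E_0D\|_1\le Cz_n/\rho_n$. The first claim thus follows from \eqref{e:z}.

\emph{Step 1: truncation.} Restrict the integrals in \eqref{e:four} to $|\xi|\le A/d_n$ and $|\eta|\le A/d_j$. By \eqref{e:two}, this changes $\E_0[D^2]$ in $L^1$ by at most
\[
\frac C{\rho_n^2}\Big(v_n\sum_{k\le n}\frac{d_k^{-1}}{1+Ad_k/d_n}+\frac{u_nv_n}{A}+z_n^2\Big).
\]
This is $o_A(1)$, by \eqref{e:tail} with $b=0$ and \eqref{e:z}. Substitute $\xi=\zeta/d_n$ and $\eta=\omega/d_j$, and set $Z_k=e^{\ii\omega(S_{k+j}-S_k)/d_j}$. The truncated expression equals
\begin{equation}\label{e:avg}
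\frac1{v_n}\sum_{j<m}w_jd_j^{-2\beta-1}Q_{n,j},
\end{equation}
where
\[
Q_{n,j}=\frac1{4\pi^2}\iint_{|\zeta|,|\omega|\le A}d_j^{2\beta}\hat f\Big(\frac\zeta{d_n}-\frac\omega{d_j}\Big)\hat f\Big(\frac\omega{d_j}\Big)e^{\ii\zeta x/d_n}\,
\E_0\Big[\frac1n\sum_{k=1}^{m-j}e^{\ii\zeta S_k/d_n}Z_k\Big]d\zeta\,d\omega .
\]
If $\G=\Z$, the variable $\omega$ is also restricted to $|\omega|\le\pi d_j$, here and below. The integrand is bounded by a constant that depends only on $A$ and $f$. We compare $Q_{n,j}$ with the product of
\begin{align*}
\gamma_j&=\frac1{2\pi}\int_{|\omega|\le A}d_j^{2\beta}|\hat f(\omega/d_j)|^2\,\E Z_0\,d\omega,\\
P_n&=\frac1{2\pi}\int_{|\zeta|\le A}e^{\ii\zeta x/d_n}\,\E_0\Big[\frac1n\sum_{k=1}^me^{\ii\zeta S_k/d_n}\Big]d\zeta .
\end{align*}

\emph{Step 2: factorisation.} We claim that
\begin{equation}\label{e:fact}
\|Q_{n,j}-\gamma_jP_n\|_1\to0\qquad\text{whenever }j=j_n=o(n).
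\end{equation}
Passing to a subsequence, we may suppose that $j$ is constant or tends to infinity. Fix $\zeta$ and $\omega\ne0$. Then
\[
d_j^\beta\big[\hat f(\zeta/d_n-\omega/d_j)-\hat f(-\omega/d_j)\big]\to0 .
\]
This follows from the continuity of $\hat f$ in the first case, and from \eqref{e:symb} in the second. By bounded convergence, it remains to show that
\begin{equation}\label{e:erg}
\frac1n\sum_{k\le m}e^{\ii\zeta S_k/d_n}(Z_k-\E Z_0)\to0\quad\text{in }L^1 .
\end{equation}
Cut the sum into stretches of length $J=M(j\vee1)=o(n)$, with $M$ fixed. By \eqref{e:cont}, on each stretch we may replace $e^{\ii\zeta S_k/d_n}$ by its initial value. By stationarity, the $L^1$ norm in \eqref{e:erg} is then at most
\[
\E\Big|\frac1J\sum_{k=1}^JZ_k-\E Z_0\Big|+o(1).
\]
If $j$ is constant, this expectation tends to zero as $M\to\infty$ by the ergodic theorem. If $j\to\infty$, approximation by Riemann sums shows that it converges to
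\[
\E\Big|\frac1M\int_0^Me^{\ii\omega(Y_{t+1}-Y_t)}dt-\E e^{\ii\omega Y_1}\Big|,
\]
which tends to zero as $M\to\infty$ by (A1). This proves \eqref{e:fact}.

\emph{Step 3: summation.} Since the sequence $j_n$ is arbitrary, \eqref{e:fact} implies
\[
\lim_{\delta\to0}\limsup_n\max_{j\le\delta n}\|Q_{n,j}-\gamma_jP_n\|_1=0 .
\]
The indices $j>\delta n$ have total weight at most $2(v_n-v_{\lfloor\delta n\rfloor})/v_n\to0$ in \eqref{e:avg}. Hence we may replace every $Q_{n,j}$ there by $\gamma_jP_n$. By \eqref{e:one} and \eqref{e:tail},
\[
|\gamma_j-d_j^{2\beta+1}\Gamma_j|\le C/A,\qquad\|P_n-\E_0I\|_1=o_A(1),\qquad \|\E_0I\|_1\le C .
\]
Using \eqref{e:sig} and $v_m\sim v_n$, we obtain $\|\E_0[D^2]-\sigma^2\E_0I\|_1=o_A(1)$. Let $A\to\infty$.
\end{proof}

By \eqref{e:one}, $\sum_r\E I_r\le C$. Lemma \ref{l:var} therefore gives $\LIM\sum_r\E D_r^2\le C$. By Lemma \ref{l:mom} and \eqref{e:potter}, $\|D_r\|_p+\|I_r\|_p\le C_pK^{-\kappa}$. Now use the inequalities
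\[
|D_r|^3\le\delta D_r^2+\delta^{3-p}|D_r|^p,\qquad I_r^2\le\delta I_r+\delta^{2-p}I_r^p,
\]
with $p>3\vee(1/\kappa)$, and let $\delta\to0$. We obtain
\begin{equation}\label{e:lyap}
\LIM\sum_{r=1}^K\E\big[|D_r|^3+I_r^2\big]=0 .
\end{equation}

\subsection{Orthogonality to the macroscopic path}
For a bounded variable $\Phi$, put $\Delta_r\Phi=\E[\Phi|\Gc_r]-\E[\Phi|\Gc_{r-1}]$.

\begin{lem}\label{l:orth}
If $F$ is a cylinder function and $\Phi_n=F(Y^n)$, then
\[
\LIM\sum_{r=1}^K\E\big[|\Delta_r\Phi_n|\,|D_r|\big]=0 .
\]
\end{lem}

\begin{proof}
Let $O_r=\{|S_{(r-1)m}-\lambda_n|\le\delta d_n\}\in\Gc_{r-1}$, and set
\[
\Xi=\sum_{r=1}^K\E\big[|\Delta_r\Phi_n|^2\one_{O_r}\big],\qquad\Xi'=\sum_{r=1}^K\E\big[D_r^2\one_{O_r^c}\big].
\]
By the Cauchy--Schwarz inequality, the sum in the statement is at most
\[
\Big(\Xi\sum_r\E D_r^2\Big)^{1/2}+\|F\|_\infty(\Xi')^{1/2}.
\]
It suffices to show that $\LIM\Xi\to0$ as $\delta\to0$, and that $\LIM\Xi'=0$ for each $\delta$.

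\emph{Step 1: moving the origin of time.} Fix $\delta'\in(0,1)$ and let $K'=\lceil\delta'K\rceil$. For $0\le s<K'$, the invariance of $\Pb$ under $\theta^{sm}$ gives
\begin{align*}
\Xi&=\E\sum_{r=s+1}^{s+K}|\Delta_r(\Phi_n\circ\theta^{sm})|^2\,\one_{\{|S_{(r-1)m}-S_{sm}-\lambda_n|\le\delta d_n\}}\\
&\le2\|\Phi_n\circ\theta^{sm}-\Phi_n\|_2^2+2\,\E\sum_{r\ge1}|\Delta_r\Phi_n|^2\,\one_{\{|S_{(r-1)m}-S_{sm}-\lambda_n|\le\delta d_n\}} .
\end{align*}
Average over $s$. For every $r$, the average of the indicators is at most $\Pi$, where
\[
\Pi^2=\frac1{K'^2}\sum_{s,s'<K'}\one_{\{|S_{sm}-S_{s'm}|\le2\delta d_n\}} .
\]
Burkholder's inequality gives $\|\sum_r|\Delta_r\Phi_n|^2\|_2\le C\|F\|_\infty^2$. By (A1) and \eqref{e:dens}, we have $\limsup_n\E\Pi^2\le1/K'+C\delta\delta'^{-H}$. Consequently,
\[
\LIM\Xi\le2\limsup_n\max_{k\le\delta'n}\|\Phi_n\circ\theta^k-\Phi_n\|_2^2+C(\delta\delta'^{-H})^{1/2}.
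\]
Let $\delta\to0$, and then $\delta'\to0$. The first term tends to zero by \eqref{e:cont}.

\emph{Step 2: blocks that start far from the level.} By Lemma \ref{l:var}, it is enough to prove that $\LIM\sum_r\E[I_r\one_{O_r^c}]=0$. By \eqref{e:one}, the blocks with $(r-1)m<\delta'n$ contribute at most $C\delta'^{1-H}$ to this limit.

For the other blocks, let $a=(r-1)m\ge\delta'n$ and $a<k\le a+m$, and put
\[
J(u)=d_n\,\E\big[e^{\ii u(S_a-\lambda_n)/d_n}g(S_k-\lambda_n)\big].
\]
Then $|J(u)|\le J(0)\le C_{\delta'}$. For a suitable Gaussian probability measure $\nu$,
\[
\one_{\{|y|>\delta\}}\le2(1-e^{-y^2/\delta^2})=2\int(1-e^{\ii uy})\,\nu(du).
\]
Hence $d_n\E[g(S_k-\lambda_n)\one_{O_r^c}]\le2\int|J(0)-J(u)|\,\nu(du)$. There are at most $n$ values of $k$. By dominated convergence, it therefore suffices to prove that $\LIM\max_{a,k}|J(u)-J(0)|=0$ for each fixed $u$.

Fourier inversion gives
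\[
J(u)=\frac1{2\pi}\int_{d_n\hat\G}\hat g\Big(\frac{\zeta-u}{d_n}\Big)\,
\E\Big[e^{\ii\zeta(S_a-\lambda_n)/d_n+\ii(\zeta-u)(S_k-S_a)/d_n}\Big]d\zeta ,
\]
where periodicity is used if $\G=\Z$. For $d_n\ge|u|$, hypothesis (A2) bounds the integrand by $C_{\delta'}(1+|\zeta|)^{-2}$. The integrands for $J(u)$ and $J(0)$ differ by at most
\[
C|u|/d_n+\E\big|e^{-\ii u(S_k-S_a)/d_n}-1\big| .
\]
Since $k-a\le n/K$, this tends to zero under $\LIM$ by \eqref{e:cont}, uniformly in $a$ and $k$. Dominated convergence completes the proof.
\end{proof}

\subsection{End of the proof of Theorem \ref{t:clt}}\label{s:end}
Let $\vartheta$ be a real step function on $[0,1]$ with rational breakpoints. Let $K$ run through the multiples of their common denominator, and let $\vartheta_r$ be the value of $\vartheta$ on $(\frac{r-1}K,\frac rK)$. Since $f$ is bounded, $\sum_r\vartheta_rD_r-\rho_n^{-1}\int\vartheta\,dG^{(n)}\to0$ for fixed $K$. Put
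\[
V_r=\sigma^2\vartheta_r^2\,\E[I_r|\Gc_{r-1}],\qquad V=\sum_{r=1}^KV_r .
\]
The difference $V-\sigma^2\sum_r\vartheta_r^2I_r$ is a sum of martingale differences, so \eqref{e:lyap} gives
\begin{equation}\label{e:V}
\LIM\Big\|V-\sigma^2\sum_r\vartheta_r^2I_r\Big\|_2=0 .
\end{equation}
Up to a deterministic error that vanishes as $n\to\infty$, the sum $\sum_r\vartheta_r^2I_r$ does not depend on $K$. By \eqref{e:macro} applied to $g$,
\begin{equation}\label{e:V2}
\sigma^2\sum_r\vartheta_r^2I_r\rightsquigarrow V_\infty:=\sigma^2\int_0^1\vartheta(t)^2\,dL_t(\lambda).
\end{equation}

Fix $M>0$, and define
\[
\chi_r=\one_{\{V_1+\dots+V_r\le M\}},\qquad
\mathcal E_r=\exp\Big(\sum_{s\le r}\chi_s\big(\ii\vartheta_sD_s+\tfrac12V_s\big)\Big).
\]
Then $|\mathcal E_r|\le e^{M/2}$. We claim that, for every cylinder function $F$ and $\Phi_n=F(Y^n)$,
\begin{equation}\label{e:key}
\LIM\big|\E[\Phi_n\mathcal E_K]-\E\Phi_n\big|=0 .
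\end{equation}
Indeed,
\[
\E[\Phi_n\mathcal E_K]-\E\Phi_n=\sum_r\E\Big[\mathcal E_{r-1}\chi_re^{V_r/2}\,\E[\Phi_n|\Gc_r]\,\big(e^{\ii\vartheta_rD_r}-e^{-V_r/2}\big)\Big].
\]
The factor $\mathcal E_{r-1}\chi_re^{V_r/2}$ is $\Gc_{r-1}$-measurable and bounded by $e^{M/2}$. Write $\E[\Phi_n|\Gc_r]=\E[\Phi_n|\Gc_{r-1}]+\Delta_r\Phi_n$, condition on $\Gc_{r-1}$, and apply Taylor's formula. The $r$th term is then at most $Ce^{M/2}$ times
\[
\E\Big[\big|\E[D_r|\Gc_{r-1}]\big|+\big|\vartheta_r^2\E[D_r^2|\Gc_{r-1}]-V_r\big|+|D_r|^3+V_r^2+|\Delta_r\Phi_n||D_r|\Big].
\]
So \eqref{e:key} follows from Lemma \ref{l:var}, \eqref{e:lyap} and Lemma \ref{l:orth}.

The variables $e^{\ii\sum_r\vartheta_rD_r}$ and $e^{-(V\wedge M)/2}\mathcal E_K$ are bounded by one, and they agree on $\{V\le M\}$. Moreover $\Pb(V>M)\le C/M$. Thus
\[
\Big|\E\big[\Phi_ne^{\ii\sum_r\vartheta_rD_r}\big]-\E\big[\Phi_ne^{-(V\wedge M)/2}\mathcal E_K\big]\Big|\le C/M .
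\]
Let $\delta>0$. By \eqref{e:V} and \eqref{e:V2}, there is a cylinder function $F'$ such that
\[
\LIM\big\|\Phi_ne^{-(V\wedge M)/2}-F'(Y^n)\big\|_1+\big\|F(Y)e^{-(V_\infty\wedge M)/2}-F'(Y)\big\|_1\le\delta .
\]
Applying \eqref{e:key} to $F'$, we obtain
\[
\limsup_n\Big|\E\Big[F(Y^n)e^{\ii\rho_n^{-1}\int\vartheta\,dG^{(n)}}\Big]-\E\big[F(Y)e^{-(V_\infty\wedge M)/2}\big]\Big|\le C/M+2e^{M/2}\delta .
\]
Let $\delta\to0$, and then $M\to\infty$. The limit of the first expectation is
\[
\E\big[F(Y)e^{-V_\infty/2}\big]=\E\Big[F(Y)\exp\Big(\ii\sigma\int_0^1\vartheta(t)\,dW_{L_t(\lambda)}\Big)\Big].
\]
This identifies the finite-dimensional distributions at rational times, jointly with those of $Y$. Tightness finishes the proof. \qed

\subsection{Proof of Theorem \ref{t:rough}}
Choose a real Schwartz function $\psi$ whose Fourier transform has compact support and equals one on $[-1,1]$. For $R\ge1$ put $f_R=f*(R\psi(R\,\cdot))$ and $h_R=f-f_R$. Then $f_R\in\K_\beta$, with symbol $\s$. Also $\|h_R\|_1+\|h_R\|_\infty\le C$, $\|h_R\|_2\to0$, and $\hat h_R=0$ on $[-R,R]$.

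Fix $p>1/\kappa$ and $N>2\vee(1/H)$. By (A3), there is $n_0$ such that
\[
\|\Psi_{k,j}(\xi,\eta)\|_p\le C(1+|\xi|d_k)^{-N}(1+|\eta|d_j)^{-N}\qquad(k,j\ge n_0).
\]
Let $T_m(x)$ now denote the sum associated with $h_R$. Its first $n_0$ terms are bounded. For $k\ge n_0$, the conditional density of $S_k$ given $\F_0$ is bounded by $\int|\E_0e^{\ii\xi S_k}|d\xi$, whose $L^p$ norm is at most $C/d_k$. So the pairs $(k,k+j)$ with $k\ge n_0$ and $j<n_0$ contribute at most $C\|h_R\|_2^2u_m$ to $\|\E_0[T_m(x)^2]\|_p$.

If $k,j\ge n_0$, then $\Psi_{k,j}$ is almost surely integrable, and the corresponding term of \eqref{e:four} is valid by Parseval's formula. Only $|\eta|>R$ contributes, so these pairs give at most $Cu_mR^{1-N}\sum_jd_j^{-N}$. Altogether,
\[
\|\E_0[T_m(x)^2]\|_p\le C+\varepsilon_R^2u_m,\qquad\text{where }\varepsilon_R\to0\text{ as }R\to\infty .
\]
Inserting this bound in \eqref{e:Lam}, the proof of Lemma \ref{l:mom} gives
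\[
\Big\|\max_{k\le n}|T_k(x)|\Big\|_p\le Cn^{1/p}+C\varepsilon_Ru_n^{1/2}\le(o(1)+C\varepsilon_R)\rho_n .
\]
The functional of $h_R$ is therefore negligible as $R\to\infty$.

The limits for $f_R$ in Theorem \ref{t:der} and Theorem \ref{t:clt}(ii) do not depend on $R$. In Theorem \ref{t:clt}(i), each $\Gamma_j(f_R)$ tends to $\Gamma_j(f)$. By (A3), we have $|\Gamma_j(f_R)|\le Cd_j^{-2\beta-1}$ for large $j$, uniformly in $R$. Hence $\sigma_{f_R}^2\to\sigma_f^2$. \qed

\section{Appendix}

This section proves Theorem \ref{t:models}. We begin with a reduction.

\begin{lem}\label{l:red}
Suppose that, for every $N$,
\begin{equation}\label{e:red}
\E|\Psi_{n,j}(\xi,\eta)|\le C(1+|\xi|)^C(|\xi|d_n)^{-N}
\end{equation}
whenever $n$ and $|\xi|d_n$ are large enough and $|\eta|d_j\le(|\xi|d_n)^{1/4}$. Then {\rm(A2)} holds. If \eqref{e:red} holds without the factor $(1+|\xi|)^C$, then {\rm(A3)} holds too.
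\end{lem}

\begin{proof}
For bounded $|\xi|d_n$ the bound \eqref{e:red} is trivial. For bounded $n$ it is trivial because of the factor $(1+|\xi|)^C$. Taking $\eta=0$, we therefore get
\[
\E|\E_0e^{\ii\xi S_n}|\le C(1+|\xi|)^C(1+|\xi|d_n)^{-N}\qquad(n\ge0).
\]
Conditioning on $\F_n$ shows that $\E|\Psi_{n,j}(\xi,\eta)|\le\E|\E_0e^{\ii\eta S_j}|$. Since $N$ is arbitrary, this proves (A2) when $|\eta|d_j>(|\xi|d_n)^{1/4}$. The remaining case is \eqref{e:red}. The argument for (A3) is the same, with $n$ and $j$ large.
\end{proof}

From now on, $(n,j,\xi,\eta)$ is in the range of Lemma \ref{l:red}.

\subsection{Linear processes}
Let $\F_0=\sigma(\epsilon_k:k\le0)$, $\phi(u)=\E e^{\ii u\epsilon_0}$ and $a_i=c_0+\dots+c_i$. By Karamata's theorem, $nc_n\asymp|a_n|\asymp d_n/b_n$. It is known \cite{Ast,KM} that $Y^n$ converges, in finite-dimensional distributions, to
\[
Y_t=\pm\int_\R\big[(t-u)_+^{H-1/\alpha}-(-u)_+^{H-1/\alpha}\big]\,dZ_u ,
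\]
where $Z$ is the limiting stable L\'evy process. The increments of $Y$ are a factor of the mixing shift on the increments of $Z$. This gives (A1).

By independence,
\[
|\Psi_{n,j}(\xi,\eta)|\le\prod_{n/2\le i<n}|\phi(y_i)|,\qquad y_i=\xi a_i+\eta(a_{i+j}-a_i).
\]
The function $\varphi=1-|\phi|^2$ is regularly varying of index $\alpha$ at zero, and $n\varphi(1/b_n)$ has a positive limit. So there is $\delta_0>0$ such that
\begin{equation}\label{e:phi}
n\varphi(y)\ge c\,(b_n|y|)^{\alpha/2}\qquad(1/b_n\le|y|\le\delta_0).
\end{equation}
Moreover $\varphi(y)=\frac12\E|1-e^{\ii y(\epsilon_1-\epsilon_0)}|^2$, whence $\varphi(y-y')\le2\varphi(y)+2\varphi(y')$. It follows that
\begin{equation}\label{e:pair}
|\phi(y)\phi(y')|\le e^{-\varphi(y-y')/4}.
\end{equation}
This inequality uses $\phi$ only near the origin. It is the reason why no regularity of the innovations is needed. Fix a small $\delta>0$.

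\emph{Case 1: $|\xi|c_n\le\delta$.} Then $|\xi|d_n\le Cnb_n\le b_n^{7/2}$. Put $l=\lfloor\min\{n/8,\ \delta/(|\xi|c_n)\}\rfloor\ge1$. The range $n/2\le i<n$ contains at least $cn$ disjoint pairs $(i,i+l)$. For each of them,
\[
|\xi(a_{i+l}-a_i)|\asymp|\xi|lc_n\asymp\min\{|\xi|d_n,\delta b_n\}/b_n ,
\]
with constants independent of $\delta$. The part of $y_{i+l}-y_i$ that involves $\eta$ is at most $C|\eta|(l\wedge j)c_n$. We check that it is negligible in comparison. If $j\ge n$, then $|\eta|\le|\xi|(|\xi|d_n)^{-3/4}$. If $j<n$, then $j/d_j\le Cn/d_n$, and so
\[
|\eta|jc_n\le C(|\xi|d_n)^{1/4}/b_n,\qquad\text{where }(|\xi|d_n)^{1/4}\le b_n^{7/8}.
\]
Hence $|y_{i+l}-y_i|\asymp\min\{|\xi|d_n,\delta b_n\}/b_n$. For small $\delta$, \eqref{e:phi} and \eqref{e:pair} give
\[
|\Psi_{n,j}|\le\exp\big(-c\min\{|\xi|d_n,\delta b_n\}^{\alpha/2}\big)\le C_N(|\xi|d_n)^{-N}.
\]

\emph{Case 2: $|\xi|c_n>\delta$.} The index of $c_n$ is negative, so $d_n\le|\xi|^C$ and \eqref{e:red} is trivial. This proves (A2).

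Now assume in addition that $|\phi(u)|=O(|u|^{-\gamma})$. For $n/2\le i<n$ we have $|a_{i+j}-a_i|\le Cd_j/b_n$. To see this, use the bound $Cjc_n$ when $j<n$, and the bound $|a_{i+j}|+|a_i|$ when $j\ge n$. In Case 2, therefore, $|y_i|\asymp|\xi a_n|\ge c\delta n$. For large $n$ it follows that
\[
|\Psi_{n,j}|\le|\xi a_n|^{-\gamma n/5},\qquad |\xi|d_n\le|\xi a_n|^C .
\]
Together with Case 1, this proves (A3).

\subsection{Nonlinear functions of Gaussian noise}
Let $\epsilon_k=B_k-B_{k-1}$ and $\F_0=\sigma(\epsilon_k:k\le0)$. The convergence of $Y^n$ to a multiple of the Hermite process is the theorem of Dobrushin, Major and Taqqu \cite{DM,Taq}. The increments of this process are a factor of the shift on a white noise, so (A1) holds.

Fix an integer $M$. Choose smooth nondecreasing functions $\psi_1,\dots,\psi_M$ on $\R$, going from $0$ to $1$, whose derivatives have disjoint compact supports in $(0,1)$. They belong to the Cameron--Martin space of $B$, and $\psi_i^{(n)}(t)=n^{H_0}\psi_i(t/n)$ has the same norm as $\psi_i$. So for some $s>0$ independent of $n$, the kernel $s^2\sum_i\psi_i^{(n)}\otimes\psi_i^{(n)}$ is dominated by the covariance of $B$. We may therefore write
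\[
B=B'+\sum_{i=1}^Mg_i\psi^{(n)}_i ,
\]
where the $g_i$ are independent $N(0,s^2)$ variables and $B'$ is an independent Gaussian process.

Put $h_i(k)=\psi_i^{(n)}(k)-\psi_i^{(n)}(k-1)$ and $\epsilon'_k=B'_k-B'_{k-1}$. For large $n$, the $h_i$ have disjoint supports in $\{1,\dots,n\}$. Also $0\le h_i\le Cn^{H_0-1}$ and $\sum_kh_i(k)^q\asymp d_n$. The process $B'$ determines both $\F_0$ and $S_{n+j}-S_n$. Hence
\[
\E|\Psi_{n,j}|\le\E\prod_{i=1}^M\big|\E[e^{\ii\xi\Theta_i(g_i)}|B']\big|,\qquad
\Theta_i(y)=\sum_{k:\,h_i(k)\ne0}U(\epsilon'_k+yh_i(k)).
\]

Let $D=\deg U$. For a real polynomial $\Theta(y)=\sum_{l\le D}\theta_ly^l$, van der Corput's lemma \cite{SW} gives
\[
\Big|\int_{-1}^1e^{\ii\Theta(y)}dy\Big|\le C\big(\max_{l\ge1}|\theta_l|\big)^{-1/D}.
\]
A centred Gaussian law is a mixture of uniform laws on intervals $[-R,R]$, with $\E R^{-1}<\infty$. So the same bound holds for $|\E e^{\ii\Theta(g_i)}|$.

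The coefficient of $y^q$ in $\Theta_i$ is $\frac1{q!}\sum_kU^{(q)}(\epsilon_k')h_i(k)^q$. By the definition of the Hermite rank, $\E U^{(q)}(\epsilon_0)\ne0$. We have $\epsilon_k'=\epsilon_k-g_ih_i(k)$ on the support of $h_i$, and the covariances of $U^{(q)}(\epsilon_k)$ decay like a power. Consequently
\[
\Big\|\sum_k\big(U^{(q)}(\epsilon'_k)-\E U^{(q)}(\epsilon_0)\big)h_i(k)^q\Big\|_2\le Cd_nn^{-c}.
\]
By hypercontractivity, the same estimate holds in every $L^p$. The coefficient thus has modulus at least $cd_n$, except on an event of probability $O(n^{-N'})$ for every $N'$. Therefore
\[
\E|\Psi_{n,j}|\le C(|\xi|d_n)^{-M/D}+C_{N'}n^{-N'} .
\]
This gives the required bound when $|\xi|\le n^{2D}$.

If $|\xi|>n^{2D}$, we use the coefficient of $y^D$ instead. It is deterministic and has modulus at least $cn^{-D}$. This gives $\E|\Psi_{n,j}|\le C|\xi|^{-M/(2D)}$, while $|\xi|d_n\le|\xi|^2$. Since $M$ is arbitrary, Lemma \ref{l:red} yields (A2) and (A3).

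\subsection{The exclusion process}
Let $\F_0$ be the history of the process up to time zero. The equilibrium process is reversible and ergodic \cite{Lig}, hence mixing. We use the stirring construction, following Arratia \cite{Arr}. Each site $x$ carries a label, and labels are exchanged at the jump rates. Every label then performs a random walk, which we denote by $Z$ when it starts at zero.

Let $\sigma_x(t)$ indicate that the label $x$ is in $[1,\infty)$ at time $t$. Let $\epsilon_x$ be the initial occupation variables. They are i.i.d.\ Bernoulli$(\varrho)$ and independent of the stirring. Then
\[
S_t=\sum_x\epsilon_x(\sigma_x(t)-\sigma_x(0)),\qquad\sum_x(\sigma_x(t)-\sigma_x(0))=0 .
\]
We need the following fact \cite{BBL,Lig2}. In a symmetric exclusion process with deterministic initial state, the number of particles in a given set at a given time has the law of a sum of independent Bernoulli variables.

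Let $K_{s,t}$ be the number of labels that are left of $1/2$ at time $s$ and right of it at time $t$. By the fact just quoted, $K_{s,t}$ is such a Bernoulli sum, with mean $\E Z_{t-s}^+$. Since $\alpha>1$, we have $\E Z_n^+\sim cb_n$. Given the stirring, $S$ is a centred sum of independent bounded terms, with covariance $\varrho(1-\varrho)(K_{0,s}+K_{0,t}-K_{s,t})$. Moreover $K_{ns,nt}/b_n\to c(t-s)^{1/\alpha}$ in probability. Lindeberg's theorem now gives (A1), with $Y$ a multiple of a fBm of index $1/(2\alpha)$. For nearest neighbour jumps, this limit is known \cite{PS}.

To prove \eqref{e:red}, take two independent stirrings with the same initial state, and mark the second one with primes. Put
\[
y_x=\xi(\sigma_x(n)-\sigma_x(0))+\eta(\sigma_x(n+j)-\sigma_x(n)).
\]
Let $\|\cdot\|$ denote the distance to $2\pi\Z$. Integrating out the $\epsilon_x$, we obtain
\[
\E|\Psi_{n,j}|^2=\E\prod_x\big(1-\varrho+\varrho e^{\ii(y_x-y_x')}\big)\le\E\exp\Big(-c\sum_x\|y_x-y_x'\|^2\Big).
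\]
Let $\mathcal A=\{x:\sigma_x(n)\ne\sigma'_x(n)\}$. Let $\mathcal B$ be the set of labels whose sides at the times $n$ and $n+j$ differ in at least one of the two stirrings. Since $|\xi|\le\pi$, the triangle inequality in $\ell^2$ gives
\[
\Big(\sum_x\|y_x-y_x'\|^2\Big)^{1/2}\ge|\xi|\,|\mathcal A|^{1/2}-2|\eta|\,|\mathcal B|^{1/2}.
\]

Condition on the second stirring. At least half of the labels in $[1,b_n]$ have the same value of $\sigma_x'(n)$. In the first stirring, each of them ends on the opposite side with probability at least $c$. The number that do so is a Bernoulli sum, so Chernoff's bound gives
\[
\Pb(|\mathcal A|\le c_1d_n^2)\le e^{-cd_n^2}
\]
for some $c_1>0$. On the other hand, $|\mathcal B|\le2K_{n,n+j}+2K'_{n,n+j}$, which has $L^p$ norm at most $C_pd_j^2$. Hence
\[
\Pb\big(4|\eta||\mathcal B|^{1/2}>c_1^{1/2}|\xi|d_n\big)\le C_p\Big(\frac{|\eta|d_j}{|\xi|d_n}\Big)^{2p}\le C_p(|\xi|d_n)^{-p}.
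\]
Outside these two events, $\sum_x\|y_x-y_x'\|^2\ge c_1\xi^2d_n^2/4$. Since $|\xi|\le\pi$ and $p$ is arbitrary, \eqref{e:red} follows. This completes the proof of Theorem \ref{t:models}. \qed

\end{document}
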